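\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{problem}[theo]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Product-quotient surfaces: the sharp bound for the invariant $\gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauer and Pignatelli attached an integer $\gamma$ to a product-quotient surface and conjectured that, for surfaces of general type, it is bounded in terms of $p_g$ and $q$. We prove that all but finitely many families of product-quotient surfaces of general type satisfy $5\gamma\le 29\chi+4$, and that equality holds infinitely often. Up to finitely many families, we also classify the surfaces with $4\gamma\ge 23\chi$. They belong to one explicit series, whose groups are cyclic extensions of the dihedral group of order $24$.
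\end{abstract}
\maketitle

\section{Introduction}

Consider two smooth complex projective curves $C_1$, $C_2$ of genus at least two, each with a faithful action of the same finite group $G$.

\begin{defin}
Let $X=(C_1\times C_2)/G$ be the quotient by the diagonal action and $\sigma\colon S\to X$ its minimal resolution. One calls $S$ a \emph{product-quotient surface} and $X$ its \emph{quotient model}. A \emph{family} is obtained by fixing $G$ and the topological types of the two actions.
\end{defin}

The minimal surfaces of this kind with $p_g=0$ are the subject of \cite{BP12}. To reach the non-minimal ones, Bauer and Pignatelli \cite{BP16} introduced an integer $\gamma$, computed from the singularities of $X$. It satisfies $K_S^2=8\chi-2\gamma-l$, where $\chi=\chi(\mathcal O_S)$ and $l$ is the number of curves contracted by $\sigma$. In the notation of Section \ref{notation}, their general results on $\gamma$ are the following.

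\begin{theo}[{\cite[\S\S 4, 5, 8]{BP16}}]
Let $S$ be a product-quotient surface of general type.
\begin{enumerate}
\item $\gamma\ge -p_g$, and only finitely many families have given $p_g$, $q$ and $\gamma$.
\item If $\Theta_1,\Theta_2\ge\frac52$, then $\gamma<8\chi-1$.
\item If $E(F_1+F_2)\ge 85$ for all exceptional divisors $E$ of the first kind, then $\gamma\le 508\chi-63$.
\end{enumerate}
\end{theo}

They conjectured that $\gamma$ is always bounded above by an explicit function of $p_g$ and $q$. We remove the hypotheses of (2) and (3) and find the best possible linear bound.

\begin{theo}\label{main}
With the exception of at most finitely many families, every product-quotient surface of general type satisfies
\begin{equation}\label{sharp}
5\gamma\le 29\chi+4 .
\end{equation}
Equality is attained: for each $j\ge0$ there is a regular product-quotient surface of general type with $\chi=10j+4$ and $\gamma=58j+24$.
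\end{theo}

In particular there is an absolute constant $c_0$ such that $\gamma\le\frac{29}{5}\chi+c_0$ for all product-quotient surfaces of general type, and $\frac{29}5$ cannot be lowered. Our proof does not list the exceptional families, so it gives no value for $c_0$ and does not finish the classification for $p_g=0$. We know of no surface of general type violating \eqref{sharp}.

Theorem \ref{main} follows from a classification. In Section \ref{series} we construct surfaces $S_{N,\eps}$, for $N\ge1$ and $\eps\in\{0,1\}$, with groups of order $48N$.

\begin{theo}\label{class}
With the exception of at most finitely many families, every product-quotient surface of general type with $4\gamma\ge23\chi$ is one of the $S_{N,\eps}$. All $S_{N,\eps}$ satisfy \eqref{sharp}, with equality exactly when $\eps=1$ and $N\equiv5 \pmod{12}$.
\end{theo}

In Section \ref{curves} we show that a large $\gamma$ forces many exceptional curves of small degree, and that these produce an abelian subgroup of bounded index in $G$. In Section \ref{limit} we pass to a limit of the groups, where $\gamma$ and the condition of being of general type are expressed through conjugacy classes. Section \ref{cases} shows that only one configuration survives, and Section \ref{final} concludes. No computer calculation is used.

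Several ideas come from earlier work. Exceptional curves are measured against $\sigma^*K_X$ in \cite[\S8]{BP16}. Locating them by writing $K_S$ as a combination of fibre components is a classical method, developed for product-quotient surfaces by Fallucca \cite{Fa}. For Dedekind sums in the geography of surfaces see \cite{HZ,U}. Urz\'ua and Y\'a\~nez \cite{UY} use their growth to study Koll\'ar surfaces of small geometric genus.

\section{Notation}\label{notation}

Let $m_1,\dots,m_r$ and $n_1,\dots,n_s$ be the branching indices of $C_1\to C_1/G$ and $C_2\to C_2/G$. We use the following notation.
\begin{itemize}
\item $\Theta_i=(2g(C_i)-2)/|G|$. By Hurwitz' formula $\Theta_i\ge\frac1{42}$, $\Theta_1\ge\frac r2-2$ and $\Theta_2\ge \frac s2-2$.
\item $F_i$ is a general fibre of $f_i\colon S\to C_i/G$. The divisor $\sigma^*K_X\equiv\Theta_1F_1+\Theta_2F_2$ is nef, and $K_X^2=2|G|\Theta_1\Theta_2$.
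\item An irreducible curve on $S$ is \emph{horizontal} if neither $f_1$ nor $f_2$ contracts it.
\item In a group, $y\sim y'$ means that $y,y'$ are conjugate, and $\cl(y)$ is the number of conjugates of $y$.
\end{itemize}

For a singularity $\frac1d(1,q)$ with Hirzebruch--Jung fraction $\frac dq=[w_1,\dots,w_\ell]$, let $0<q'<d$ be the inverse of $q$ modulo $d$ and put
\begin{equation}\label{dedekind}
\gamma\Big(\frac qd\Big)=\frac16\Big(\frac{q+q'}d+\sum_{i=1}^\ell(w_i-3)\Big)=\frac1{2d}\sum_{u=1}^{d-1}\cot\frac{\pi u}d\cot\frac{\pi uq}d .
\end{equation}
The second equality is the classical formula for (twice) the Dedekind sum, see \cite{HZ,U}. The invariants $\gamma$ and $\mu$ are the sums of $\gamma(\frac qd)$ and of $1-\frac1d$ over the singular points of $X$. Writing $e$ for the topological Euler number of $X$, the formulas of \cite[\S\S4, 5]{BP16} and Noether's formula give
\begin{equation}\label{inv}
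K_S^2=8\chi-2\gamma-l,\qquad e=4\chi+2\gamma=|G|\Theta_1\Theta_2+\mu .
\end{equation}
A bound on $e$ bounds $|G|$ and both genera, so it leaves finitely many families.

\begin{lemma}\label{local}
One has $6d\,\gamma(\frac1d)=(d-1)(d-2)$, and $6d\,\gamma(\frac qd)\le\frac12(d-1)(d-2)$ if $q\ne1$.
\end{lemma}
\begin{proof}
The first claim is immediate. If $q\neq1$ then $\ell\ge2$. The numerator $d$ equals $\ell+1$ when all $w_i=2$, and it grows by at least $2$ when some $w_i$ grows by $1$. Hence $6\gamma(\frac qd)<\sum(w_i-2)\le\frac{d-3}2$.
\end{proof}

Suppose now that both $C_i/G$ are rational. The actions are given by generating vectors $(a_1,\dots,a_r)$ and $(b_1,\dots,b_s)$ of $G$, each with product $1$. We may permute the entries of either vector at the cost of conjugating them. The \emph{grid} is the union of the $r+s$ lines of $\PP^1\times\PP^1$ lying over the branch points. Outside the grid, $X\to\PP^1\times\PP^1$ is a covering with fibre $G$. A loop $\omega$ acts on the fibre by
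\begin{equation}\label{mon}
y\mapsto\varphi_1(\omega)\,y\,\varphi_2(\omega)^{-1},
\end{equation}
where $\varphi_i$ is the monodromy of $C_i$.

The points of $X$ over the node $(i,j)$ of the grid correspond to the double cosets $\langle a_i\rangle x\langle b_j\rangle$. Such a point has stabilizer of order $d_x=|\langle a_i\rangle\cap x\langle b_j\rangle x^{-1}|$, and its double coset has $m_in_j/d_x$ elements. Let $\gamma_x$ be its contribution to $\gamma$, and let $\EE$ denote the average over $x\in G$. Then \eqref{dedekind} and \eqref{inv} give
\begin{align}
\frac e{|G|}&=\Theta_1\Theta_2+\sum_{i,j}\EE\,\frac{d_x-1}{m_in_j},\label{esum}\\
\frac{6\gamma}{|G|}&=\sum_{i,j}\EE\,\frac{6d_x\gamma_x}{m_in_j}
=3\sum_{i,j}\EE\sum_{a_i^u=xb_j^vx^{-1}\ne1}\frac{\cot(\pi u/m_i)}{m_i}\cdot\frac{\cot(\pi v/n_j)}{n_j},\label{gsum}
\end{align}
where $-\frac{m_i}2<u\le\frac{m_i}2$ and $-\frac{n_j}2<v\le\frac{n_j}2$.

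\begin{rem}\label{tail}
In the innermost sum $u$ and $v$ determine each other, and each term is at most $1/(\pi^2|uv|)$ in absolute value. By the Cauchy--Schwarz inequality, the terms with $\max(|u|,|v|)>M$ contribute $O(M^{-1/2})$ to it, with an absolute constant.
\end{rem}

\section{A series of surfaces with large $\gamma$}\label{series}

Let $\mathfrak D=\langle c,k\mid c^{12}=k^2=(ck)^2=1\rangle$, and let $\Delta=\mathfrak D\rtimes\langle g\rangle$, where $g$ has infinite order and
\begin{equation}\label{Delta}
gcg^{-1}=c^7,\qquad gkg^{-1}=ck .
\end{equation}
The automorphism induced by $g$ is outer, and its square is conjugation by $c^4$. So the centre of $\Delta$ is $\langle z\rangle\times\langle c^6\rangle$, where $z=g^2c^{-4}$. With $g'=kg$ we have $g^2=zc^4$ and $g'^2=zc^3$.

\begin{defin}
For $N\ge1$ and $\eps\in\{0,1\}$ let $G_{N,\eps}=\Delta/\langle z^Nc^{6\eps}\rangle$, a group of order $48N$. Let $C$ be the $G_{N,\eps}$-cover of $\PP^1$ with generating vector $(g,g'^{-1},k)$ over $(0,\infty,1)$. We denote by $S_{N,\eps}$ the minimal resolution of $(C\times C)/G_{N,\eps}$.
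\end{defin}

The orders of $g$ and $g'$ are multiples of $6$ and $4$ respectively, so $g(C)\ge2$. Put $\Lambda=\frac1N(\ZZ+\frac\eps2)$, and let $[P]$ be $1$ or $0$ according as $P$ is true or false.

\begin{prop}\label{invseries}
The surface $S_{N,\eps}$ is regular, with
\begin{align*}
\chi&=N+1-2\,\#\{\vartheta\in\Lambda:\tfrac14\le\vartheta\le\tfrac13\},\\
e&=13N-1-3[2|N]-4[3|N]-2[0\in\Lambda]-6[\tfrac13\in\Lambda]-8[\tfrac14\in\Lambda].
\end{align*}
It is of general type if $\chi\ge4$.
\end{prop}

\begin{proof}
Write $G=G_{N,\eps}$. For an irreducible representation $\rho$, let $h(\rho)$ and $m(\rho)$ be its multiplicities in $H^1(C,\CC)$ and in $H^0(K_C)$. Then $h(\rho)=m(\rho)+m(\bar\rho)$, and K\"unneth's formula gives
\[
e=4+\sum_\rho h(\rho)^2,\qquad p_g=\sum_\rho m(\rho)m(\bar\rho).
\]
The subgroup $A=\langle z,c\rangle$ is abelian, with $G/A\cong(\ZZ/2)^2$. Its characters $(\vartheta,j)$ send $z$ to $\exp(2\pi i\vartheta)$ and $c$ to $\exp(2\pi ij/12)$. Here $\vartheta\in\frac1N\ZZ/\ZZ$ for even $j$, and $\vartheta\in\Lambda/\ZZ$ for odd $j$. The group $G$ acts on them by $j\mapsto\pm j,\pm5j$, so we may take $j\in\{0,6,2,4,3,1\}$. Over $(\vartheta,j)$ there lie four representations of degree $1$ if $j=0$, one of degree $2$ if $j=6$, two of degree $2$ if $j=2,4,3$, and one of degree $4$ if $j=1$. Each contains the character once, except for $j=6$, where it occurs twice.

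For $\rho\neq1$ we have $h(\rho)=\dim\rho-\dim\rho^g-\dim\rho^{g'}-\dim\rho^k$. Since $k$ is not scalar in an irreducible representation of degree $2$, it follows that $h(\rho)\le1$ unless $j=1$.

The curve $C/A$ is rational, and $C\to C/A$ has the four local monodromies $zc^{\pm4}$, $z^{-1}c^{\pm3}$. So for $(\vartheta,j)\ne(0,0)$ the corresponding eigenspace of $H^1(C,\CC)$ has dimension $2$ minus the number of integers among $\vartheta\pm\frac j3$, $-\vartheta\pm\frac j4$. The contributions to $\sum h(\rho)^2$ are therefore
\[
\begin{array}{c|l@{\qquad}c|l}
j=0&2N-2 & j=4&2N-2-2[3|N]\\
j=6&N-1-[2|N] & j=3&2N-2[0\in\Lambda]-2[\frac14\in\Lambda]\\
j=2&2N-2[2|N]-2[3|N] & j=1&4N-6[\frac13\in\Lambda]-6[\frac14\in\Lambda]
\end{array}
\]
and they give the formula for $e$.

Only $j=1$ contributes to $p_g$. By the Chevalley--Weil formula, $\vartheta$ contributes $1$ if the fractional parts of $\vartheta\pm\frac13$, $-\vartheta\pm\frac14$ are non-zero with sum $2$, and $0$ otherwise. The condition says that neither $\vartheta$ nor $-\vartheta$ lies in $[\frac14,\frac13]+\ZZ$. This gives $\chi$.

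Now consider the curve $t_1=\zeta t_2$ in $\PP^1\times\PP^1$, for general $\zeta$ near $1$. By \eqref{mon} its preimage in $X$ is branched over four points, with monodromies
\[
y\mapsto gyg^{-1},\quad y\mapsto g'^{-1}yg',\quad y\mapsto ky,\quad y\mapsto yk .
\]
The orbit of $1$ is $\mathfrak D$. Conjugation by $g$ has $9$ orbits on $\langle c\rangle$ and $2$ on $\langle c\rangle k$. For $g'$ the numbers are $8$ and $3$. The corresponding component $T$ of the preimage thus satisfies
\[
2g(T)-2=-48+13+13+12+12=2.
\]
So a blow-up of $S_{N,\eps}$ has a genus two fibration, whose base is rational since $q=0$. Its relatively minimal model has $K^2\ge2\chi-6$ by Horikawa \cite{Ho}. If $\chi\ge4$ then $K^2>0$ and $p_g>0$, so the surface is of general type.
\end{proof}

Replacing $N$ by $N+12$ adds $10$ to $\chi$ and $156$ to $e$. Hence $5\gamma-29\chi=\frac52e-39\chi$ depends only on $\eps$ and on $N$ modulo $12$. Its values are listed in Table \ref{tab}. The surface $S_{12j+5,1}$ has $\chi=10j+4$, $e=156j+64$ and $\gamma=58j+24$.

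\begin{table}[ht]
\caption{The value of $5\gamma-29\chi$ on $S_{N,\eps}$}\label{tab}
\small
$\begin{array}{c|rrrrrrrrrrrr}
N&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
\eps=0&-53&-67&-13&-22&-79&-40&-14&-48&-52&-41&-40&-21\\
\eps=1&-48&-4&-71&-75&4&-40&-87&-23&-32&-56&-35&-59
\end{array}$
\end{table}

\section{Exceptional curves on surfaces with large $\gamma$}\label{curves}

\begin{defin}
A sequence of product-quotient surfaces of general type is \emph{steep} if $e\to\infty$ and $\liminf 6\gamma/e>\frac{20}9$.
\end{defin}

We omit the index of the sequence and pass to subsequences freely. ``Bounded'' means bounded along the sequence. A curve is \emph{exceptional} if it is contracted by the morphism $S\to\bar S$ onto the minimal model. Such a curve is rational and lies in every effective pluricanonical divisor.

\begin{prop}\label{many}
Almost all members of a steep sequence contain at least $e/10$ horizontal exceptional curves $E$ with $EF_1,EF_2\le840$. For these members both $C_i/G$ are rational, $r$ and $s$ are bounded, and $\min(r,s)=3$. Moreover $e/|G|$ lies between two positive constants.
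\end{prop}

\begin{proof}
Let $\nu$ be the number of exceptional curves and $\nu_h$ the number of horizontal ones. From $K_S^2+\nu>0$ and \eqref{inv} we get $\nu-l>2\gamma-8\chi=6\gamma-2e>\frac29e$.

Let $l_0$ be the number of curves contracted by $\sigma$ which are not exceptional. Each fibre of $f_i$ has exactly one component not contracted by $\sigma$. A whole fibre cannot be contracted on $\bar S$, so if this component is exceptional, the fibre contains one of those $l_0$ curves. Hence
\[
\nu\le\nu_h+(l-l_0)+\min(l_0,r)+\min(l_0,s)\le\nu_h+l+\min(r,s).
\]
Since $\min(r,s)\le4+2\sqrt e$, we have $\nu_h\ge e/5$ for large $e$.

The divisor $K_S$ is the sum of a nef divisor and an effective divisor containing all exceptional curves. So the numbers $E\,\sigma^*K_X$ add up to at most $K_S\,\sigma^*K_X=K_X^2\le2e$. Thus at least $e/10$ horizontal exceptional curves have $\Theta_1EF_1+\Theta_2EF_2\le20$. This gives $EF_i\le840$ and $\Theta_i\le20$, and shows that $C_i/G$ is rational. It follows that $r,s\le44$, and \eqref{esum} bounds $e/|G|$.

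Let $D\subset S$ be the reduced preimage of the grid. The map $S\to\PP^1\times\PP^1$ is locally toric with boundary $D$, so $K_S+D\sim(r-2)F_1+(s-2)F_2$. Denoting by $F_{1,i}$, $F_{2,j}$ the fibres over the branch points, we obtain
\[
K_S\sim_\QQ\frac{r-2}r\sum_iF_{1,i}+\frac{s-2}s\sum_jF_{2,j}-D .
\]
Every component of $D$ has multiplicity at least $2$ in $\sum F_{1,i}+\sum F_{2,j}$. If $r,s\ge4$, the right-hand side is therefore effective with no horizontal component, a contradiction.
\end{proof}

\begin{prop}\label{abelian}
In a steep sequence, $G$ has an abelian normal subgroup of bounded index.
\end{prop}

\begin{proof}
We first show that the curves $E$ of Proposition \ref{many} have a bounded number of images in $\PP^1\times\PP^1$. Consider the maps $\PP^1\to\PP^1\times\PP^1$ whose two components have degree between $1$ and $840$, together with an ordering of the points mapped to the grid. Fix the degrees, the number of these points, and the intersection multiplicity at each of them with each line of the grid. There are boundedly many such choices. Each gives a variety, which is a fibre of a morphism of finite type to the space of grids, and so has a bounded number of irreducible components.

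Along one component the punctured spheres form a locally trivial family, mapping to the complement of the grid. If one member lifts to the covering \eqref{mon}, then all do. As $S$ contains only countably many rational curves, all members then have the same image. This proves the claim.

So there is an image $R$ covered by at least $\delta|G|$ of the curves $E$, with $\delta>0$ constant. Remove the points over the grid from the normalization of $R$. The fundamental group of the result is free of bounded rank, and under \eqref{mon} it has at least $\delta|G|$ orbits of length at most $840$. It has boundedly many subgroups of index at most $840$. Hence one subgroup $\Omega$, the fundamental group of $E\setminus D$ for one of our curves, fixes at least $\delta'|G|$ elements of $G$, with $\delta'>0$ constant.

The group $H=\varphi_1(\Omega)$ has index at most $EF_1\le 840$ in $G$. If $\Omega$ fixes $y$ and $y'$, then $y'y^{-1}$ centralizes $H$. So the abelian group $H\cap C_G(H)$ has bounded index, and so has the intersection of its conjugates.
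\end{proof}

\begin{prop}\label{central}
A steep sequence has a subsequence with normal subgroups $G_0\subset G$ of bounded index such that the surfaces $X_0=(C_1\times C_2)/G_0$ give a steep sequence, the centre of $G_0$ has bounded index, and $G_0$ is not abelian.
\end{prop}

\begin{proof}
Let $A$ be as in Proposition \ref{abelian}. We may assume that $G/A$ is constant and that, for each $\phi\in G/A$, the index $[A:C_A(\phi)]$ is either bounded or tends to infinity. The elements of the first kind form a normal subgroup. Let $G_0$ be its preimage. Its centre has bounded index, and $\cl(y)\to\infty$ uniformly for $y\notin G_0$.

By \eqref{dedekind}, $2|G|\gamma$ is a sum of products of cotangents over all pairs formed by an element $y\ne1$ and a fixed point of $y$ on $C_1\times C_2$. The pairs with $y\in G_0$ give $2|G_0|\gamma(X_0)$. The others correspond to the terms of \eqref{gsum} with $a_i^u\notin G_0$. For fixed $u,v$, such a term occurs for a proportion at most $1/\cl(a_i^u)$ of the $x$. By Remark \ref{tail},
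\[
|G_0|\gamma(X_0)=|G|\gamma+o(|G|^2).
\]
Similarly $|G|e$ is the sum of the non-negative Euler numbers of the fixed loci of all $y\in G$, so $|G|^2\Theta_1\Theta_2\le|G_0|e(X_0)\le|G|e$. Since $X_0$ dominates $X$, its resolution is of general type. Thus the new sequence is steep.

Suppose that $G_0$ is abelian. If $p_g>0$, the product of two suitable eigenforms on $C_1$ and $C_2$ is an invariant $2$-form whose divisor has no horizontal component. This contradicts Proposition \ref{many}. So $p_g=0$ and the minimal model has $K^2\le9$. A minimal surface of general type has at most $42^2K^2$ automorphisms \cite{Xi}. But $G_0$ acts faithfully on $X_0$ through the first factor, and $|G_0|\to\infty$. So $G_0$ is abelian for only finitely many members.
\end{proof}

\section{The limit group}\label{limit}

In this section and the next we fix a steep sequence in which $G$ is non-abelian with centre of bounded index. By Proposition \ref{many} we may assume that $r=3$ and that $s$ is constant.

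Consider the free group on the symbols $a_i,b_j$. After passing to a subsequence, the set of words which are central in $G$ is constant, and each word is either eventually trivial or eventually non-trivial in $G$. Let $\Pi$ be the quotient by the eventually trivial words, and $Z$ its centre. Then $\Pi/Z=G/Z(G)$ is finite and non-trivial, and it is generated by the $a_i$ as well as by the $b_j$. From now on $\EE$ is the average over $x\in\Pi/Z$.

By Schur's theorem the commutator subgroup $\Pi'$ is finite. So the elements of finite order form a finite subgroup, the kernel of the map $y\mapsto\bar y$ to $\Pi^{\rm ab}\otimes\QQ$. Since $|G|\to\infty$ and $\sum\bar a_i=\sum\bar b_j=0$, at least two of the $a_i$ and at least two of the $b_j$ have infinite order. We now write $m_i,n_j$ for the orders in $\Pi$, and $\Theta_1,\Theta_2$ for the limit values.

\begin{defin}
Let $y,y'\in\Pi$ have infinite order. If $\bar y,\bar y'$ are not proportional, put $\kappa(y,y')=0$. Otherwise write $p\bar y=p'\bar y'$ with coprime integers $p>0$ and $p'$. Let $\lambda_x$ be the least positive integer with $y^{p\lambda_x}=xy'^{p'\lambda_x}x^{-1}$. It exists because $Z$ has finite index. Put
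\[
\kappa(y,y')=\frac1{pp'}\,\EE\lambda_x^{-2},\qquad\eta(y,y')=\frac1{p'}\,\EE\lambda_x^{-1}.
\]
The pair is \emph{positive} if $\kappa(y,y')>0$. We abbreviate $\kappa(y)=\kappa(y,y)$ and $\eta(y)=\eta(y,y)$.
\end{defin}

Let $\Sigma=\sum\kappa(a_i,b_j)$, summed over the pairs in which both elements have infinite order. When both have finite order, put
\[
\omega_{ij}=\frac1{m_in_j}\,\EE\Big(6d_x\gamma_x-\frac{20}9(d_x-1)\Big).
\]

\begin{prop}\label{twoineq}
We have
\begin{equation}\label{big}
\Sigma+\sum\omega_{ij}>\frac{20}9\,\Theta_1\Theta_2 .
\end{equation}
Suppose moreover that all $\bar a_i,\bar b_j$ lie on one line, and identify them with integers. Put $\delta_1=\frac12\sum|\bar a_i|$ and $\delta_2=\frac12\sum|\bar b_j|$. Then
\begin{equation}\label{gt}
\delta_2\Theta_1+\delta_1\Theta_2>\sum_{(a_i,b_j)\ \rm positive}|\bar a_i|\,\eta(a_i,b_j).
\end{equation}
\end{prop}

\begin{proof}
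By Remark \ref{tail} we can take the limit in \eqref{gsum} term by term. For two elements of infinite order the relations $(u,v)$, if any, are the non-zero multiples of $\lambda_x(p,p')$. Summing $3/(\pi^2uv)$ over them and averaging gives $\kappa(a_i,b_j)$. A pair with just one element of infinite order contributes $0$. In \eqref{esum} only the pairs of elements of finite order survive. So \eqref{big} is the definition of steepness.

For \eqref{gt}, choose rational functions $\phi_1,\phi_2$ on $\PP^1$ of order $\bar a_i$, respectively $\bar b_j$, at the branch points, with no other zeros or poles. They have degrees $\delta_1,\delta_2$. Let $C_i^*\subset C_i$ be the locus where $\phi_i\ne0,\infty$. It has Euler number $-|G|\Theta_i$ and is finite of degree $|G|\delta_i$ over $\CC^*$.

For general $\zeta$, the maps $\phi_1$ and $\zeta\phi_2$ on these curves have disjoint branch loci. So the curve $\{\phi_1=\zeta\phi_2\}\subset C_1^*\times C_2^*$ is smooth, $G$ acts freely on it, and the quotient $T$ has Euler number $-|G|(\delta_2\Theta_1+\delta_1\Theta_2)$.

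Near the node of the grid given by a positive pair $(a_i,b_j)$, the curve $\{\phi_1=\zeta\phi_2\}$ in $\PP^1\times\PP^1$ has $\gcd(\bar a_i,\bar b_j)=|\bar a_i|/p'$ branches. Around each of them the monodromy is $x\mapsto a_i^pxb_j^{-p'}$, under which the orbit of $x$ has length $\lambda_x$. So the number of ends of $T$ is $|G|$ times the right-hand side of \eqref{gt}. The curve $T$ moves on a surface of general type, so its smooth compactification has negative Euler number. This is \eqref{gt}.
\end{proof}

\begin{lemma}\label{est}
Let $y,y'$ have infinite order, with $y\notin Z$.
\begin{itemize}
\item[a)] $\kappa(y,y')\le\frac58$. If $\cl(y)\ge3$ or $y\not\sim y'$, then $\kappa(y,y')\le\frac12$.
\item[b)] Let $y\not\sim y'$. Then $\kappa(y,y')\le\frac14$ if $\bar y=\bar y'$, and $\kappa(y,y')\le\frac5{16}$ if $y'\notin Z$.
\item[c)] Let $y^2\notin Z$. Then $\kappa(y,y')\le\frac{11}{27}$ if $\cl(y)\ge3$, and $\kappa(y,y')\le\frac{53}{144}$ if $\cl(y)\ge4$.
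\end{itemize}
\end{lemma}

\begin{proof}
Let first $\bar y=\bar y'$. The proportion of $x$ with $\lambda_x\mid u$ is $1/\cl(y^u)$ if $y^u\sim y'^u$, and $0$ otherwise. Hence
\begin{equation}\label{kest}
\kappa(y,y')\le\frac19+\frac3{4\cl(y)}+\frac5{36\cl(y^2)},
\end{equation}
and the middle term can be dropped if $y\not\sim y'$. As $\cl(y^2)$ divides $\cl(y)$, all claims follow in this case. For the other positive pairs use $\kappa(y,y')=\kappa(y^p,y'^{p'})/pp'$. This is at most $1/pp'$, and at most $5/(8pp')$ if $y^p$ or $y'^{p'}$ is not central.
\end{proof}

We call $\Pi$ \emph{$n$-dihedral}, or just \emph{dihedral}, if $\Pi/Z$ is dihedral of order $2n\ge4$. Elements of $\Pi$ are then called reflections or rotations according to their image.

\begin{lemma}\label{dih}
Let $y_1,y_2,y_3$ generate $\Pi/Z$, with $y_1y_2y_3=1$. Then no $y_i$ is central.
\begin{itemize}
\item[a)] If $\cl(y_i)=2$, the squares of the other two are central. If two of the squares are central, $\Pi$ is dihedral.
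\item[b)] Let $\Pi$ be $n$-dihedral. Two of the $y_i$ are reflections, and the third is a rotation of order $n$ modulo $Z$. For $n=2$ any of them can serve as the rotation. Two of the $y_i$ can be conjugate only if they are the reflections and $n$ is odd. The class of a reflection $y$ is $y\Pi'$ and has $n$ elements, while the rotation has two conjugates.
\item[c)] In the situation of b), if $y_i$ has infinite order, then $\eta(y_i)=\frac12+\frac1{2n}$. Moreover $\kappa(y_i)=\frac14+\frac3{4n}$ for a reflection, and $\kappa(y_i)=\frac12+\frac1{2n^2}$ for the rotation.
\end{itemize}
\end{lemma}

\begin{proof}
Any two of the $y_i$ generate $\Pi/Z$, which is not cyclic. A centralizer of index $2$ contains all squares, and this gives a).

The first assertions of b) are standard facts on dihedral groups. The rotations form an abelian subgroup $A$ of index $2$. For a reflection $y$ we have $C_A(y)=Z$, so $\Pi'=[A,y]\cong A/Z$. This gives the classes.

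For c), when $x$ does not commute with $y_i$ we have $\lambda_x=2$ for a reflection and $\lambda_x=n$ for the rotation.
\end{proof}

In particular, if $\Pi$ is not $2$-dihedral, then at most one $y_i$ has $\cl(y_i)=2$, and $\kappa(y_i,y')\le\frac59$ whenever it is defined.

\section{Classification of the limit groups}\label{cases}

\begin{prop}\label{unique}
We have $s=3$. After renumbering and conjugation, both generating vectors equal $(g,(kg)^{-1},k)$, where $g$ and $k$ generate a copy of $\Delta$ in $\Pi$ and satisfy \eqref{Delta}.
\end{prop}

The proof occupies this section. We number the $a_i$ so that $m:=m_3$ is the smallest order. If $s=3$ we do the same for the $b_j$ and, exchanging the curves if necessary, assume $m\le n_3$.

Let $\tau\ge2$ be the number of $b_j$ of infinite order. Then $\Theta_2\ge\tau-2$, and $\Theta_2\ge\tau/2$ if $s\ge4$. Unless we say otherwise, we bound $\Sigma$ by its positive terms, using Lemmas \ref{est} and \ref{dih}. A \emph{match} is a pair $a_i\sim b_j$ of elements of infinite order.

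\subsection{The case $m=\infty$}
Here \eqref{big} reads $\Sigma>\frac{20}9\Theta_2$. Each $b_j$ lies in at most two positive pairs. Since $\sum\bar b_j=0$, they cannot all lie in two, so there are at most $2\tau-1$ positive pairs. For $s\ge4$ this is a contradiction, because
\[
\tfrac58(2\tau-1)<\tfrac{20}9\max(\tau-2,\tau/2).
\]

So $s=\tau=3$. If there are $P\le5$ positive pairs and $Q$ matches, then $\frac{20}9<\Sigma\le\frac5{16}(P+Q)$. Hence $P\ge4$ and $Q\ge3$. As $P\ge4$, all six vectors $\bar a_i,\bar b_j$ lie on a line, and we may assume $\bar a_1,\bar a_2>0$. If only one $\bar b_j$ were positive, all four positive pairs would be matches, contradicting $\sum\bar a_i=\sum\bar b_j=0$. So we may assume $\bar b_1,\bar b_2>0$.

Suppose that there are no two disjoint matches with $i,j\le2$. Then $a_3\sim b_3$ and, up to symmetry, $a_1\sim b_1\sim b_2\not\sim a_2$. Thus $\bar a_1=\bar a_2$ and $\cl(b_1)\ge3$, which gives $\Sigma\le2\cdot\frac12+2\cdot\frac14+\frac58<\frac{20}9$. So we may assume $a_1\sim b_1$ and $a_2\sim b_2$.

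\emph{Let $a_1\sim a_2$.} Then $\cl(a_1)\ge3$ and $4\kappa(a_1)>\frac{20}9-\frac59$, that is, $\kappa(a_1)>\frac5{12}>\frac{11}{27}$. So $a_1^2=a_2^2$ is central, and $\Pi$ is $n$-dihedral with $n$ odd and $\frac14+\frac3{4n}>\frac5{12}$. Hence $n=3$. The group $\Pi$ is doubly transitive on the class of $a_1$, so $a_3\sim b_3$. With $(\bar a_i)=(\bar b_j)=(1,1,-2)$, inequality \eqref{gt} reads $4>4\cdot\frac23+2\cdot\frac23$, which is false.

\emph{Let $a_1\not\sim a_2$.} Then $a_3\sim b_3$, and $\sum\kappa(a_i)>\frac{20}9-\frac58>\frac12+\frac12+\frac59$. So $\Pi$ is $2$-dihedral, and $2\kappa(a_1,a_2)>\frac{20}9-\frac{15}8>\frac14$. A relation between powers of $a_1$ and of a conjugate of $a_2$ has even exponents, so this forces $a_1^2=a_2^2$. Now \eqref{gt} reads $4>2\cdot\frac34+2\cdot\frac12+2\cdot\frac34$, which is false.

\subsection{The case $3\le m<\infty$}
From now on $\bar a_2=-\bar a_1$, so each $b_j$ lies in at most one positive pair. For $n_j<\infty$ put $R_j=\frac{20}9(1-\frac1m)(1-\frac1{n_j})-\omega_{3j}$. Then \eqref{big} gives
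\begin{equation}\label{R}
\tfrac58\tau\ge\Sigma>\tfrac{20}9\big(1-\tfrac1m\big)(\tau-2)+\sum R_j .
\end{equation}
By Lemma \ref{local}, the expression averaged in $\omega_{3j}$ is at most $(d_x-1)(d_x-4)$. So $\omega_{3j}\le0$ if $\min(m,n_j)\le4$, and $\omega_{3j}\le(1-\frac1m)(1-\frac1{n_j})$ otherwise. In both cases $R_j\ge\frac{20}{27}$. The right-hand side of \eqref{R} is then at least $\frac{20}{27}(\tau+s-4)$, so $s=3$. Note that if $m=3$, then $\cl(a_1),\cl(a_2)\ge3$ by Lemma \ref{dih} a).

\emph{Let $\tau=3$.} There are at most two matches, since $\sum\bar b_j=0$. If $m\ge4$, then $\Sigma\le\frac54+\frac5{16}<\frac53$. If $m=3$, then $\Sigma\le1+\frac5{16}<\frac{40}{27}$. Both contradict \eqref{R}.

\emph{Let $\tau=2$ and $m\ge4$.} As $a_3\notin Z$, at most half of the $x$ give a singularity $\frac1m(1,1)$. For the other $x$, the expression averaged in $\omega_{33}$ is at most $\frac12(m-1)(m-4)$ by Lemma \ref{local}. Using $n_3\ge m$, we get
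\[
R_3\ge\frac{20}9\Big(1-\frac1m\Big)^2-\frac{3(m-1)(m-4)}{4m^2}=\Big(1-\frac1m\Big)\Big(\frac{53}{36}+\frac7{9m}\Big)\ge\frac54,
\]
contradicting \eqref{R}.

\emph{Let $\tau=2$ and $m=3$.} Then $1\ge\Sigma>\frac{40}{27}(1-\frac1{n_3})$. So $n_3=3$, and both positive terms exceed $\frac{80}{81}-\frac12>\frac{11}{27}$. Hence both are matches, $a_1^2$ and $a_2^2$ are central, and $\Pi$ is $3$-dihedral. Both sides of \eqref{gt} equal $\frac43$, a contradiction.

\subsection{The case $m=2$, with $\Pi$ dihedral}
For $m=2$ all $\omega_{3j}\le0$, so
\begin{equation}\label{two}
\Sigma>\tfrac{10}9\,\Theta_2 .
\end{equation}
Let $\Pi$ be $n$-dihedral. We may take $a_1,a_3$ to be the reflections and $a_2$ the rotation. Let $f_j=\kappa(a_1,b_j)+\kappa(a_2,b_j)$ be the contribution of $b_j$ to $\Sigma$. If $n\ge3$, then $f_j\le\frac59$. If $n=2$, then $a_1^2a_2^2$ is the non-trivial element of $\Pi'$, so $\kappa(a_1,a_2)=-\frac1{16}$. In that case $f_j=\frac9{16}$ if $b_j$ lies in a match, and $f_j\le\frac12$ otherwise.

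\emph{Let $s\ge4$.} By \eqref{two}, $\Sigma>\frac59\tau$. So $n=2$ and $\Theta_2<\frac{81}{160}\tau$, whence $\tau\le4$. The number $\Theta_2-\tau/2$ is either $0$ or at least $\frac16$, so it is $0$. Every $b_j$ of infinite order lies in a match, since $\frac9{16}\tau-\frac1{16}<\frac59\tau$. Then both sides of \eqref{gt} equal $\frac34\tau$, a contradiction.

So $s=3$. By the proof of Lemma \ref{est}, a pair which is not a match has $\kappa>\frac14$ only if one element is conjugate to the square of the other. That element is a non-central square, so it is a rotation and $n\ge3$. Thus a pair which is not a match has $\kappa\le\frac5{18}$, and $\kappa\le\frac14$ if $n=2$.

\emph{Let $\tau=3$}, so that $\Sigma>\frac{10}9$. With at most one match we would have $\Sigma\le\max(\frac59+\frac{10}{18},\frac9{16}+\frac12)=\frac{10}9$. So two elements, say $b_1$ and $b_2$, lie in matches. As $\bar b_3\ne0$, they are conjugate to the same $a_i$. Hence $n$ is odd and $b_1\sim b_2\sim a_1$. From $\frac12+\frac3{2n}+\frac5{18}>\frac{10}9$ we get $n=3$. Double transitivity on the class of $a_1$ gives $b_1b_2\sim(a_3a_1a_3)a_1=a_2^{-2}$. So $b_3\sim a_2^2$ and $\eta(a_2,b_3)=\frac23$. Inequality \eqref{gt} reads $2>3\cdot\frac23$, which is false.

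\emph{Let $\tau=2$}, so that $\Sigma>\frac{10}9(1-\frac1{n_3})\ge\frac59$. There is then a match, and we may assume $\bar b_i=\bar a_i$ for $i=1,2$.

We claim that $n_3=2$. If there are two matches, then $b_3\in a_3\Pi'$, so $b_3\sim a_3$. If there is only one, then $\Sigma\le\frac9{16}+\frac14<\frac56$, so $n_3\le3$. If $n_3=3$, then $b_3$ is a rotation, $n=3$, and $b_2$ is a reflection. So $\kappa(a_2,b_2)\le\frac19$ and $\Sigma\le\frac12+\frac19<\frac{20}{27}$, which is impossible. This proves the claim, and \eqref{gt} becomes
\begin{equation}\label{eta}
\eta(a_1,b_1)+\eta(a_2,b_2)<1 .
\end{equation}

Let $a_2'$ be the other conjugate of $a_2$. If $a_2\sim b_2$, then $a_1^{-2}=a_2a_2'=b_1^{-2}$. So $\eta(a_1,b_1)\ge\frac12$, contradicting \eqref{eta}. For $n=2$ the indices $1$ and $2$ are interchangeable, so we are left with $n\ge3$ and $a_1\sim b_1$.

Now $b_2$ is a rotation. For the pair $(a_2,b_2)$, the function $\lambda_x$ takes two values $\lambda\le\lambda'$ equally often, namely the orders of $b_2a_2^{-1}$ and $a_2'b_2^{-1}$. These two elements commute, and their product has order $n$. So each of $n,\lambda,\lambda'$ divides the least common multiple of the other two. By \eqref{eta} also $\frac1n+\frac1\lambda+\frac1{\lambda'}<1$. This leaves three possibilities:
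\[
\lambda=2,\ n\ge5,\ \lambda'\ge5;\qquad \lambda\ge3,\ n\ge4;\qquad n=3,\ \lambda\ge4,\ \lambda'\ge6 .
\]
In each of them $\Sigma\le\frac14+\frac3{4n}+\frac1{2\lambda^2}+\frac1{2\lambda'^2}<\frac59$, a contradiction.

\subsection{The case $m=2$, with $\Pi$ not dihedral}
Put $k=a_3$. Let $g$ be either of $a_1,a_2^{-1}$; the other one is $g'=kg$. By Lemma \ref{dih} a), neither $g^2$ nor $g'^2$ is central.

Let $M$ be the normal closure of $g$, so that $[\Pi:MZ]\le2$. If $g$ acts on its own class with order at most $2$, then $g^2$ centralizes $M$, and so $\cl(g^2)=2$. This excludes $\cl(g)=3$, and $\cl(g)=2$ is excluded by Lemma \ref{dih} a). Hence $\cl(g)\ge4$, and Lemma \ref{est} c) gives $\Sigma\le\frac{53}{144}\tau<\frac{10}{27}\tau$. By \eqref{two} we get $\Theta_2<\tau/3$. Therefore $s=3$, $\tau=2$, $n_3=2$ and $\Sigma>\frac59$.

The same argument now shows that $b_1,b_2$ have at least four conjugates and non-central squares. Consider a positive pair which is not a match. Its $\kappa$ is at most $\frac19+\frac5{72}$ if $pp'=1$, at most $\frac12\cdot\frac{53}{144}$ if exactly one of $p,p'$ is $1$, and at most $\frac16$ otherwise. All three numbers are at most $\frac{53}{288}$, and $\frac{53}{144}+\frac{53}{288}<\frac59$. So we may assume $a_1\sim b_1$ and $a_2\sim b_2$. We obtain
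\begin{equation}\label{last}
\kappa(g)+\kappa(g')>\tfrac59,\qquad\eta(g)+\eta(g')<1 .
\end{equation}
Choose $g$ with $\kappa(g)>\frac5{18}$.

\begin{lemma}
$\cl(g^2)=2$.
\end{lemma}

\begin{proof}
Suppose $\cl(g^2)\ge3$. Then $g$ acts on its class with order at least $3$, and it fixes itself.

If $\cl(g)\ge6$, then \eqref{kest} forces $\cl(g)=6$ and $\cl(g^2)=3$. Thus $g^3\notin Z$, and $\kappa(g)\le\frac16+\frac1{24}+\frac1{27}+\frac1{48}<\frac5{18}$.

If $\cl(g)=5$, then $g$ does not act as a $3$-cycle, because a transitive subgroup of $\mathfrak S_5$ containing a $3$-cycle contains $\mathfrak A_5$, where it has $20$ conjugates. So $\cl(g^2)=\cl(g^3)=5$ and $\kappa(g)\le\frac15+\frac1{20}<\frac5{18}$.

If $\cl(g)=4$, then $g$ acts as a $3$-cycle with at most four conjugates, so the image of $\Pi$ in $\mathfrak S_4$ is $\mathfrak A_4$. The kernel $K$ centralizes $M$, and $\Pi=MK$. The subgroup $K\cap MZ$ is central and has index at most $2$ in $K$. So $K$ is abelian, hence central, and $\Pi/Z=\mathfrak A_4$. Then $\eta(g)=\eta(g')=\frac14+\frac34\cdot\frac13=\frac12$, contradicting \eqref{last}.
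\end{proof}

Put $\tilde g=kgk$ and
\[
\alpha=g^2,\quad\alpha'=\tilde g^2,\quad\beta=\tilde gg=g'^2,\quad\beta'=g\tilde g .
\]
The centralizer of $\alpha$ is normal, so $\alpha$ and $\alpha'$ commute with $g$ and $\tilde g$. Hence $\beta\beta'=\alpha\alpha'$, and the four elements commute. Conjugation by $g$ fixes $\alpha,\alpha'$ and exchanges $\beta,\beta'$. Conjugation by $k$ exchanges the members of both pairs. In particular $\cl(g'^2)=2$.

Let $n\ge2$ be the order of $\beta\beta'^{-1}$ and $n'\ge2$ the order of $\alpha\alpha'^{-1}$. Exchanging $g$ and $g'$ exchanges $n$ and $n'$, so we may now choose $g$ with $n\le n'$.

Put $c=\alpha\beta^{-1}$ and $c'=\alpha\beta'^{-1}$. Then $gkg^{-1}=ck$, the element $g$ exchanges $c$ and $c'$, and $k$ inverts both. So $\Pi'=\langle c,c'\rangle$. The elements $c'c^{-1}$ and $cc'$ have orders $n$ and $n'$, whence $|\Pi'|\le2nn'$. Conjugating $k$ by powers of $g$ and by elements of $\Pi'$ produces the whole coset $\Pi'k$, which contains $b_3$. So $\omega_{33}=-5/(9|\Pi'|)$, and \eqref{big} gives
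\begin{equation}\label{finer}
\kappa(g)+\kappa(g')>\frac59\Big(1+\frac1{2nn'}\Big).
\end{equation}

The class of $g$ consists of the $n$ elements of $\langle\beta\beta'^{-1}\rangle g$, which have square $\alpha$, and of their $n$ conjugates by $k$, which have square $\alpha'$. On the first set $\lambda_x=2$, except at $g$ itself. On the second set $\lambda_x=2n'$, except that for odd $n'$ one element may have $\lambda_x=n'$. Therefore
\[
\kappa(g)\le\frac18+\frac3{8n}+\frac1{8n'^2}+[n'\text{ odd}]\,\frac3{8nn'^2},
\]
and symmetrically for $g'$.

It follows that $\kappa(g)+\kappa(g')\le\frac59$ if $n\ge3$, or if $n=2$ and $n'\ge6$. For $(n,n')=(2,4)$ and $(2,5)$ the sum is at most $\frac{73}{128}$ and $\frac{89}{160}$ respectively, contradicting \eqref{finer}. For $(n,n')=(2,2)$ we have $\eta(g)=\eta(g')=\frac12$, contradicting \eqref{last}.

So $(n,n')=(2,3)$. From $(c'c^{-1})^2=(cc')^3=1$ we get $c'=c^7$, and $c$ has order $12$. Thus $\langle c,k\rangle\cong\mathfrak D$, the relations \eqref{Delta} hold, and $\langle g,k\rangle\cong\Delta$.

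Finally, conjugate the second vector so that $b_3=k$. Up to renumbering it is $(h,(kh)^{-1},k)$ with $h\sim g$ and $kh\sim g'$. After conjugating by $k$ if necessary, $h=g$ or $h=c^6g$. The element $c^6g'$ has square $\beta$, while the conjugates of $g'$ with this square form the coset $\langle c^4\rangle g'$. So $c^6g'\not\sim g'$, and $h=g$. This proves Proposition \ref{unique}. \qed

\section{The upper bound for $\gamma$}\label{final}

\begin{proof}[Proof of Theorem \ref{class}]
The last assertion is Table \ref{tab}. By \eqref{inv}, the condition $4\gamma\ge23\chi$ means $6\gamma/e\ge\frac{69}{31}$, and $\frac{69}{31}>\frac{20}9$. Suppose that infinitely many families of general type, other than those of Section \ref{series}, satisfy it. Choosing one surface in each gives a steep sequence.

Take $G_0\subset G$ as in Proposition \ref{central}, and apply Proposition \ref{unique} to the sequence defined by $G_0$. For almost all members of a subsequence, $G_0$ is a quotient of $\Delta$ in which $\mathfrak D$ embeds, and both generating vectors are $(g,g'^{-1},k)$. The kernel of $\Delta\to G_0$ meets $\mathfrak D$ trivially, so it is central and cyclic. Hence $G_0=G_{N,\eps}$ for some $N$ and $\eps$.

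The group $G/G_0$ acts faithfully on $C_1/G_0\cong\PP^1$. It permutes the three branch points and preserves the sizes of the associated conjugacy classes of $G_0$. These sizes are $4$, $6$ and $12$. So all three points are fixed, and $G=G_0$. Thus $S=S_{N,\eps}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A surface with $4\gamma<23\chi$ satisfies \eqref{sharp}, and the others are covered by Theorem \ref{class}. By Proposition \ref{invseries}, the surfaces $S_{12j+5,1}$ are of general type and have the stated invariants.
\end{proof}

\begin{rem}
The hypothesis of general type cannot be weakened to non-negative Kodaira dimension. Take $G=\ZZ/3\rtimes\ZZ/2N$ and $C_1=C_2$, where $a_1,a_2$ are two distinct conjugates of a generator of $\ZZ/2N$. The limit computed in Proposition \ref{twoineq} gives $6\gamma/e\to4\cdot\frac12+\frac59-4\cdot\frac1{18}=\frac73$. So $\chi\to\infty$ and $\gamma/\chi\to7$. By Theorem \ref{main}, these surfaces are properly elliptic for large $N$.
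\end{rem}

The argument uses subsequences throughout and says nothing about any particular small value of $\chi$. The following remains open.

\begin{problem}
Does \eqref{sharp} hold for every product-quotient surface of general type? For $p_g=0$ this would give $\gamma\le6$.
\end{problem}

\end{document}
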